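\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bH{{\mathbb H}}
\def\bW{{\mathbb W}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cE{{\mathcal E}}
\def\cS{{\mathcal S}}
\def\h{^{\wedge}}
\def\of{\overline{f}}
\def\pr{\operatorname{pr}}
\def\ord{\operatorname{ord}}
\def\Fil{\operatorname{Fil}}

\begin{document}
\title[Differential modular forms attached to newforms mod $p$]{Differential modular forms attached to newforms mod $p$: arbitrary weight and the supersingular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium attached to a newform mod $p$ of weight $3\leq\kappa\leq p$ a $\delta_\pi$-modular form of order $2$ on the ordinary locus, whose weight is known up to conjugacy. We attach to a newform mod $p$ of any weight $\kappa\geq 3$ a $\delta_p$-modular form of order $2$ and weight $2-\kappa$ which is defined on the supersingular locus as well. Its expansion is explicit, and its reduction mod $p$ is canonical and non-zero. The order can be lowered exactly when the Galois representation splits at $p$; the analogous question mod $p$ is governed by companion forms. We also determine all forms of the type considered by Buium. They are generated in order at most $1$, all conjugate weights occur, and none extends across the supersingular locus.
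\end{abstract}
\maketitle

\section{Introduction and main results}

Differential modular forms \cite{difmod,book} are modular forms that may depend on the iterated Fermat quotients of their arguments. In \cite{eigen} Buium associated to a newform $f=\sum a_mq^m$ of weight $2$ such a form $f^\sharp$, of order $2$ and weight $0$. Its expansion is built from $f^{(-1)}$, where $f^{(-j)}:=\sum a_m m^{-j}q^m$. Unlike the $p$-adic modular forms to which it is related, $f^\sharp$ is defined at supersingular elliptic curves. Diophantine applications were given in \cite{local}, and the problem of treating higher weights was raised in \cite[\S 2]{eigen}.

Fix a prime $p\geq5$ and a level $N>4$ prime to $p$. Let $k=\overline{\mathbb F}_p$ and $R_p=W(k)$. Let $R_\pi$ be a finite extension of $R_p$ with uniformizer $\pi$, fraction field $K_\pi$ and Frobenius lift $\phi$, as in \cite{new}. The main theorem of \cite{new} starts with a newform $\of$ over $k$ of weight $3\leq\kappa\leq p$ and a Serre lift $f$ of it, of weight $2$ and level $Np$. It produces a non-zero $\delta_\pi$-modular form on the ordinary locus, of order $2$ and weight $-\kappa'$, with expansion
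\begin{equation}\label{shape}
\sum_\sigma P_\sigma(\phi)(f^{(-1)})^\sigma,\qquad P_\sigma(\phi)\in K_\pi[\phi].
\end{equation}
Here $\kappa'$ is a \emph{conjugate} of $\kappa$, that is, $1\le\kappa'\le p-2$ and $\kappa'\equiv c(2-\kappa)$ mod $p-1$ with $c$ prime to $p-1$. Neither $\kappa'$ nor the $P_\sigma$ are determined there. A version over totally real fields is given in \cite{BaSa}.

Our aim is to remove the bound on $\kappa$ and the restriction to the ordinary locus, and to find the weight, the expansion and the least possible order. Call a $\delta_p$-modular form \emph{global} if it is defined on all of $Y_1(N)$ and is logarithmically regular at the cusps (\S\ref{logjets}). Write $S_\kappa(\cdot)$ for cusp forms on $\Gamma_1(N)$, $E$ for the $\delta$-Fourier expansion, and $\theta=q\,d/dq$. For a cusp form $f$ of weight $\kappa$ and $i\geq0$ set
$$\Psi_i=\frac1p\log\frac{\phi^i(q)}{q^{p^i}},\qquad
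I_i(f)=\sum_{j=0}^{\kappa-2}\frac{(-p\Psi_i)^j}{j!}\,f^{(j+1-\kappa)}(\phi^i(q)).$$
Thus $I_0(f)=f^{(1-\kappa)}$ is the Eichler integral of $f$. Finally set
$$c_j=\frac{(-1)^\kappa p^j}{(\kappa-2)!\,j!\,(\kappa-1+j)},\qquad \nu=-\min_{j\geq0}v_p(c_j).$$
We will see that $\nu=0$ for $\kappa\leq p$.

\begin{theorem}\label{main}
Let $\kappa\geq3$ be arbitrary and let $f\in S_\kappa(R_p)$ have reduction $\of$.

1) There is a unique global $\delta_p$-modular form $f^\sharp$ of level $N$, order $2$ and weight $2-\kappa$ with
$$E(f^\sharp)=p^\nu\left(I_0(f)-p^{1-\kappa}I_1(T_pf)+p^{1-\kappa}I_2(\langle p\rangle f)\right).$$

2) The reduction $\of^\sharp$ of $f^\sharp$ mod $p$ depends only on $\of$ and has order $1$. It is non-zero if $\theta\of\neq0$, in particular if $\of$ is a newform.

3) Extend $\sharp$ linearly to $S_\kappa(K_\pi)$, for any $\pi$. Then each $f^\sharp$, multiplied by a suitable power of $p$, is a $\delta_\pi$-modular form on $Y_1(N)$.
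\end{theorem}

Since $S_\kappa(R_p)\to S_\kappa(k)$ is onto, this applies to every newform mod $p$ of weight at least $3$, and no ramification is needed. For $\kappa\leq p$ the weight is $-\kappa'$ for the conjugate $\kappa'=\kappa-2$.

To discuss optimality we impose no shape on the expansion, only a differential equation. Let $\partial$ be the derivation $q\,\partial/\partial q$ taken with $\phi(q),\phi^2(q),\dots$ held fixed. A \emph{$\delta$-Eichler integral} of $f$ is a global form $g$ of weight $2-\kappa$ such that
$$\partial^{\kappa-1}E(g)=f(q).$$
An example is $p^{-\nu}f^\sharp$. The definition makes sense over $K_\pi$, and also for forms of order $1$ over $k$. The expansion of a form of the latter kind is a polynomial in $\delta q$, whose degree we call the \emph{degree} of the form. A \emph{companion} of $\of$ is a modular form $h$ over $k$, of level $N$ and weight $p+1-\kappa$, with $\theta^\kappa h=\theta\of$.

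\begin{theorem}\label{optimal}
1) Let $f\in S_\kappa(K_\pi)$ be a newform, $\kappa\geq3$. The least order of a $\delta$-Eichler integral of $f$ is $1$ if the $p$-adic Galois representation of $f$, restricted to $G_{\bQ_p}$, is a direct sum of two characters. Otherwise it is $2$, and $p^{-\nu}f^\sharp$ is the only $\delta$-Eichler integral of $f$ with expansion in the span of $I_0(f),I_1(f),I_2(f)$.

2) Let $\of\in S_\kappa(k)$ be a normalized eigenform, $3\leq\kappa\leq p$. The least degree of a $\delta$-Eichler integral of $\of$ of order $1$ is $\kappa-1$ if $\of$ has a companion, and is $p$ otherwise.
\end{theorem}

If the Galois representation of $\of$ is irreducible then, by Gross \cite{Gross} and Coleman--Voloch \cite{CV}, a companion exists if and only if $a_p\neq0$ and the representation is tamely ramified at $p$.

Our last result sharpens the theorem of \cite{new} in its own setting, and shows why Serre lifts had to be abandoned above. Let $(f,\rho)$ be a Serre lift of $\of$, where $3\le\kappa\le p$. So $\rho:K_f\to K_\pi$ is an embedding, $f^\rho$ reduces to $\of$, and the $p$-part $\epsilon_p$ of the character of $f$ satisfies $\rho\circ\epsilon_p=\Theta^{\kappa-2}$, with $\Theta$ the Teichm\"uller character. Assume that $K_\pi$ contains the Galois closure of $K_f$. For $\sigma:K_f\to K_\pi$ put $F_\sigma=(f^{(-1)})^\sigma$, and define $1\leq m(\sigma)\leq p-2$ by $\sigma\circ\epsilon_p=\Theta^{-m(\sigma)}$. Call $\sigma$ \emph{exceptional} if $F_\sigma$ is a $p$-adic modular function in the sense of Katz (\S\ref{katz}); this forces $v_p(\sigma(a_p))=1$. Set
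$$s_\sigma=F_\sigma\ \text{ for exceptional }\sigma,\qquad s_\sigma=F_\sigma-\frac{\sigma(a_p)}{p}\,\phi F_{\phi^{-1}\sigma}\ \text{ otherwise.}$$
Let $\cS$ be the space of all series (\ref{shape}), and let $\cE=E_{p-1}(q)^{1/(p-1)}\in1+pq\bZ_p[[q]]$.

\begin{theorem}\label{serre}
Consider $\delta_\pi$-modular forms on the ordinary locus of $X_1(N)$, with $p$ inverted.

1) The integers $m(\sigma)$ run through all conjugates of $\kappa$. The series $\cE^{-m(\sigma)}s_\sigma$ is the expansion of a form of weight $-m(\sigma)$, whose exact order is $0$ if $\sigma$ is exceptional and $1$ otherwise. The embedding $\rho$ is not exceptional, and $m(\rho)=p+1-\kappa$.

2) Let $s\in\cS$ and $1\leq m\leq p-2$. Then $\cE^{-m}s$ is the expansion of a form of weight $-m$, of some order, if and only if $s$ lies in the $K_\pi[\phi]$-module generated by the $s_\sigma$ with $m(\sigma)=m$. This module is free on these generators.

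3) No non-zero form as in 2) extends to $Y_1(N)$.
\end{theorem}

The factor $\cE^{-m}$ does not appear in \cite{new}. There (\ref{shape}) is computed as the expansion of a function on a lifted Igusa curve, and the factor arises when this function is converted into a form of weight $-\kappa'$. It cannot be dropped; see Remark \ref{factor}.

The strategy is as follows. We replace the $\delta$-characters of Jacobians used in \cite{eigen,new} by de Rham cohomology with coefficients. A linear relation among the Frobenius iterates of cohomology classes says exactly that a certain vector valued $1$-form on the jet space has a primitive, and $f^\sharp$ is a component of such a primitive. This is Coleman's method of integration, applied to modular forms as in \cite{Col,BDP}, transported to jet spaces. For constant coefficients, links between $\delta$-characters and Frobenius are studied in \cite{BoSa,GPS}, and a rigid analytic approach is given in \cite{DS}. The cohomological view of splitting and of companions comes from \cite{CV,FJ,BE}. The series $s_\sigma$ are modeled on the CM case of \cite{eigen} and on the series mod $p$ in \cite{hecke}.

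Sections 2 and 3 collect what we need on differential and on classical modular forms. Theorems \ref{main}, \ref{optimal} and \ref{serre} are proved in Sections 4, 5 and 6 respectively.

\section{Review of differential modular forms}

Let $X=X_1(N)$ over $\bZ_p$, in the model classifying embeddings of $\mu_N$, so that the cusp $\infty$ is rational. Let $C$ be the divisor of cusps, $Y=X\setminus C$, $\Omega=\Omega^1_X(\log C)$, and let $L$ be the Hodge bundle, so that $L^2\simeq\Omega$ by Kodaira--Spencer. A $\delta_\pi$-modular form of order $r$ and weight $w\in\bZ$ on an open set $Z$ is a section of the pull-back of $L^w$ to the jet space $J^r_\pi(Z)$; see \cite{book,over,new}. ``Order $r$'' means order at most $r$. We write $R=R_\pi$, $K=K_\pi$ (allowing $\pi=p$) and $\delta=\delta_p$. A hat denotes $p$-adic completion and a bar denotes reduction mod $\pi$.

\subsection{Global forms}\label{logjets}
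A \emph{chart} is an affine open $Z\subset X$ meeting the special fiber, on which $L$ is trivial, together with an \'etale coordinate $x$ whose zero scheme is $C\cap Z$. Finitely many charts cover the special fiber. Put
$$B=\cO(Z)\h,\qquad y=\delta x/x^p,\qquad B^r=B[y,\delta y,\dots,\delta^{r-1}y]\h\subset\cO(J^r_p(Z\setminus C)).$$
The inclusion is an equality if $Z\subset Y$. Replacing $x$ by $vx$, with $v$ a unit, replaces $y$ by $y+(1+py)\delta v/v^p$. Hence the $B^r$ do not depend on $x$ and glue to a sheaf $\cO^r$. We extend scalars to $R$, by completed tensor product, without changing notation. We write $\phi_i:B\to B^r$ for the \emph{$R$-linear} extension of $\phi^i$. The module of \emph{global forms} of order $r$ and weight $w$ is
$$M^r(w)=H^0(\widehat X,\cO^r\otimes L^w).$$
Global forms over $K$ are the elements of $M^r(w)[1/p]$, and global forms over $k$ are the sections of $\overline{\cO^r}\otimes L^w$.

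We have $\phi_i(x)=x^{p^i}u_i$, where $u_0=1$ and $u_i=u_{i-1}^p\phi^{i-1}(1+py)$. So $u_i\equiv1$ mod $p$ is a polynomial in $y,\dots,\delta^{i-1}y$, of degree one in the last variable, with leading coefficient $p^iu_{i-1}^p$. Therefore the $d\log\phi_i(x)$, $0\leq i\leq r$, form a basis of the logarithmic differentials of $B^r[1/p]$. Let $\partial_x$ be the derivation which extends $D=x\,d/dx$ and kills $\phi_i(B)$ for $i\geq1$; it is one of the conjugate derivations of \cite{book}. A change of coordinate multiplies it by a unit. It preserves $B^1$, since $\partial_xy=-(1+py)$.

\subsection{Expansions}
The same construction applies to $R[[q]]$ and $R((q))\h$, with $x=q$. Evaluation at the Tate curve gives
$$E:M^r(w)\to R[[q]][y,\dots,\delta^{r-1}y]\h\subset K[[q,\Psi_1,\dots,\Psi_r]],\qquad y=\delta q/q^p,$$
and similarly on any chart, with $R((q))$ in place of $R[[q]]$. On each chart $E$ is injective mod $\pi$. Indeed $\overline X$ is irreducible, and the jet variables attached to $x$ and to $q$ are related mod $p$ by an invertible triangular substitution, beginning with
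\begin{equation}\label{change}
\delta x/x^p\equiv(\theta x/x)^p\,\delta q/q^p+(\text{a series in }q).
\end{equation}
So $E$ is injective, and a form over $K$ with integral expansion is integral. This is the \emph{expansion principle}. With $\Psi=\Psi_1$ we have
$$\partial=\partial_q=\theta-\sum_{i\geq1}p^{i-1}\frac{\partial}{\partial\Psi_i},\qquad \Psi\equiv\frac{\delta q}{q^p},\quad\Psi_2=\phi(\Psi)+p\Psi\equiv\Psi^p\mod p.$$

\subsection{Two lemmas}
The sheaf $\overline{\cO^1}$ defines a bundle of affine lines $\overline J\to\overline X$. By a \emph{rational form} of weight $w$ we mean a section of $L^w$ over the preimage in $\overline J$ of a non-empty open subset of $\overline X$. For $P\in\overline X$ let $\ord_P$ be the order along the fiber over $P$. Let $A$ be the Hasse invariant. It has weight $p-1$ and expansion $1$, and it vanishes simply at the supersingular points and nowhere else.

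\begin{lemma}\label{pth}
A non-zero rational form $g$ of weight $w$ with $E(g)\in k((q^p))[\Psi^p]$ equals $A^{-w}u^p$ for a rational form $u$ of weight $w$. In particular $\ord_Pg\equiv-w$ mod $p$ for supersingular $P$.
\end{lemma}

\begin{proof}
Write $A^wg=\gamma e^{pw}$, with $e$ a local basis of $L$ and $\gamma\in k(\overline X)[y]$. Then $E(\gamma)\in k((q^p))[\Psi^p]$. By (\ref{change}) we get $d\gamma=0$, so $\gamma$ is a $p$-th power.
\end{proof}

\begin{lemma}\label{kernel}
The kernel of $\partial_x$ on $B^1$ is $\phi_1(B)$.
\end{lemma}

\begin{proof}
Let $\partial_xu=0$ and write $E(u)=\sum_{m\in\bZ}q^m\gamma_m(\Psi)$ with $\gamma_m\in R[\Psi]\h$. Then $\gamma_m'=m\gamma_m$, so $\gamma_m=\gamma_m(0)\exp(m\Psi)$. If $p\nmid m$ the coefficients of $\exp(m\Psi)$ do not tend to $0$, so $\gamma_m=0$. If $p\mid m$ then $\exp(m\Psi)\equiv1$ mod $p$. Thus $E(\overline u)\in k((q^p))$, so $\overline u$ is a $p$-th power in $\overline B$. Hence $u=\phi_1(v)+\pi u'$ with $v\in B$ and $\partial_xu'=0$. Now iterate and pass to the limit.
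\end{proof}

\section{Review of classical modular forms}

Let $U(\sum a_mq^m)=\sum a_{pm}q^m$, $V(\sum a_mq^m)=\sum a_mq^{pm}$ and $f^{[p]}=(1-VU)f$. In level $N$ and weight $\kappa$ one has $T_p=U+p^{\kappa-1}V\langle p\rangle$, hence
\begin{equation}\label{deplete}
f^{[p]}=f-VT_pf+p^{\kappa-1}V^2\langle p\rangle f.
\end{equation}

\subsection{$p$-adic modular forms \cite{Katz,Gouvea}}\label{katz}
Let $X^{ord}$ be the formal ordinary locus, cusps included. Let $\bW$ be Katz's ring of functions on the Igusa tower over $X^{ord}$, with scalars extended to $R$. Its $q$-expansion map is injective mod $\pi$, and we call the elements of $\bW[1/p]$ $p$-adic modular functions. The group $\bZ_p^\times$ acts on $\bW$, and the character of an eigenvector is called its weight. The elements of weight $z\mapsto z^w$ are the sections of $L^w$ on $X^{ord}$. In particular a non-zero constant has trivial weight.

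The operators $U$, $V$ and $T_l$ ($l\nmid Np$) act on $\bW$ and commute with $\bZ_p^\times$. The operator $V$ is induced by the canonical lift of Frobenius, which pulls $C$ back to $pC$. The operator $\theta$ acts on $\bW$, with $z\circ\theta=z^2\,\theta\circ z$ for $z\in\bZ_p^\times$ and $T_l\theta=l\theta T_l$. If $h\in\bW$ has weight $\chi$, then $\theta^{-1}h^{[p]}=\lim_j\theta^{(p-1)p^j-1}h$ lies in $\bW$ and has weight $z^{-2}\chi$. A classical form of weight $2$ and level $Np$, whose character has $p$-part $\Theta^{-m}$, lies in $\bW[1/p]$ and has weight $z^2\Theta^{-m}$. The series $\cE$ is a unit of $\bW$ of weight $z\Theta^{-1}$.

\subsection{The de Rham bundle \cite{Katz,Scholl1}}
From now on $n=\kappa-2\geq1$. Let $H$ be the relative de Rham cohomology of the universal curve, extended to $X$ with its logarithmic connection $\nabla$. Let $H_n=\operatorname{Sym}^nH$, with its Hodge filtration. Then $\Fil^n=L^n$ and $H_n/\Fil^1\simeq L^{-n}$. On the Tate curve $H$ has a basis $\omega,\eta$, with $\omega$ the canonical basis of $L$, such that $\nabla\omega=\eta\,dq/q$ and $\nabla\eta=0$. After inverting $p$, normalize the projection $\pr:H_n\to L^{-n}$ by $\pr(\eta^n)=\frac{(-1)^n}{n!}\omega^{-n}$. The map
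\begin{equation}\label{bgg}
\nabla:\Fil^1\to(H_n/\Fil^n)\otimes\Omega
\end{equation}
is an isomorphism of sheaves over $K$, because its graded pieces are non-zero multiples of the Kodaira--Spencer isomorphism.

Let $\bH$ be the first hypercohomology of $H_n\to H_n\otimes\Omega$ on $X_K$. A global section $\xi$ of $H_n\otimes\Omega$ has a class $[\xi]\in\bH$. A modular form $f$ of weight $\kappa$ defines a section $\xi_f$ with expansion $f\omega^ndq/q$, and we put $[f]=[\xi_f]$. By (\ref{bgg}) and the vanishing of $H^0(X,L^{-n})$, every $[\xi]$ equals $[f]$ for a unique modular form $f$.

\subsection{Frobenius \cite{Katz,Kato,Scholl1}}\label{frob}
We work over $\bZ_p$ and then extend linearly. Given a chart, an \emph{$i$-lift} is a homomorphism $\varphi:B\to B^r$ which is the $p^i$-th power map mod $p$ and satisfies $\varphi(x)\in x^{p^i}(1+pB^r)$. The logarithmic $F$-crystal structure of $H$ attaches to $\varphi$ a horizontal map $\varphi^*H_n\to B^r\otimes H_n$, which is bijective after inverting $p$. We write $\mu^\varphi$ for the image of $\varphi^*\mu$, and we use the same notation for $H_n$-valued $1$-forms. If $\psi$ is a second $i$-lift and $\lambda=\log(\psi(x)/\varphi(x))\in pB^r$, then Taylor's formula holds:
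$$\mu^\psi=\sum_{j\geq0}\frac{\lambda^j}{j!}(\nabla_D^j\mu)^\varphi.$$
For $\xi=\mu\,dx/x$ put
$$\int_\varphi^\psi\xi=\sum_{j\geq1}\frac{\lambda^j}{j!}(\nabla_D^{j-1}\mu)^\varphi.$$
This does not depend on $x$, and
\begin{equation}\label{tiny}
\nabla\int_\varphi^\psi\xi=\xi^\psi-\xi^\varphi,\qquad\int_\varphi^\psi\xi+\int_\psi^\chi\xi=\int_\varphi^\chi\xi.
\end{equation}
These three facts express that the Taylor isomorphism of the connection $H_n\oplus\cO e$, $\nabla e=\xi$, is intrinsic, horizontal and transitive.

On the Tate curve the lift $q\mapsto q^p$ sends $\omega,\eta$ to $p\omega,\eta$ \cite[Appendix 2]{Katz}. So Taylor's formula gives
\begin{equation}\label{tate}
\omega^{\phi_i}=p^i\omega+p\Psi_i\eta,\qquad\eta^{\phi_i}=\eta.
\end{equation}

Fix a finite cover by charts $(Z_\alpha,x_\alpha)$, and let $\varphi_\alpha$ be the Frobenius lift of $\widehat Z_\alpha$ with $x_\alpha\mapsto x_\alpha^p$. By formal GAGA this cover computes $\bH$. The $K$-linear crystalline Frobenius $\Phi$ of $\bH$ is described as follows: $\Phi^i[\xi]$ is the class of the \v Cech cocycle
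\begin{equation}\label{cech}
\left(\xi^{\varphi_\alpha^i},\ \int_{\varphi_\alpha^i}^{\varphi_\beta^i}\xi\right).
\end{equation}

Let $M_w^\dagger$ be the space of overconvergent forms of weight $w$. We use the following result of Coleman \cite[\S5]{Col}; see also \cite{CC}. The space $Q=M^\dagger_\kappa/\theta^{\kappa-1}M^\dagger_{2-\kappa}$ is finite dimensional, and restriction gives an injection $\bH\to Q$ which takes $[f]$ to the class of $f$ and $\Phi$ to $p^{\kappa-1}V$. Since $UV=1$ on $Q$, also $VU=1$ on $Q$. Hence $\Phi$ is bijective, and (\ref{deplete}) yields the congruence relation
\begin{equation}\label{ES}
[f]-p^{1-\kappa}\Phi[T_pf]+p^{1-\kappa}\Phi^2[\langle p\rangle f]=0.
\end{equation}

\section{Construction of global differential modular forms}

In \S\S4.1 and 4.2 the prime $p$ is inverted.

\subsection{Exact forms on jet spaces}

\begin{lemma}\label{exact}
Let $\xi_0,\dots,\xi_r$ be global sections of $H_n\otimes\Omega$. There is a global section $G$ of $\cO^r\otimes H_n$ with $\nabla G=\sum_i\xi_i^{\phi_i}$ if and only if $\sum_i\Phi^i[\xi_i]=0$.
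\end{lemma}

\begin{proof}
Let $G_\alpha$ and $\mu_\alpha$ be sections of $\cO^r\otimes H_n$ on $Z_\alpha$ related by
\begin{equation}\label{localG}
G_\alpha=\mu_\alpha+\sum_i\int_{\varphi_\alpha^i}^{\phi_i}\xi_i.
\end{equation}
By (\ref{tiny}), the $G_\alpha$ glue to a solution $G$ if and only if
$$\nabla\mu_\alpha=\sum_i\xi_i^{\varphi_\alpha^i},\qquad\mu_\beta-\mu_\alpha=\sum_i\int_{\varphi_\alpha^i}^{\varphi_\beta^i}\xi_i.$$
The right hand side of the first equation is pulled back from $\widehat Z_\alpha$. So this equation forces the derivatives of $\mu_\alpha$ with respect to the variables $\delta^jy$ to vanish, that is, $\mu_\alpha$ is a section of $H_n$ on $\widehat Z_\alpha$. The two equations then say that the sum of the cocycles (\ref{cech}) is a coboundary.
\end{proof}

\subsection{Eichler integrals}
For the same reason as in (\ref{bgg}), the map $\nabla_{\partial_x}$ is a bijection from $B^r\otimes\Fil^1$ to $B^r\otimes(H_n/\Fil^n)$. Hence every section $g$ of $\cO^r\otimes L^{-n}$ has a unique lift $\widetilde g$ to $\cO^r\otimes H_n$ with
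$$\pr\widetilde g=g,\qquad\nabla_{\partial_x}\widetilde g\in\cO^r\otimes\Fil^n.$$
The same holds over the rings of expansions, where one checks directly that
\begin{equation}\label{lift}
\widetilde g=\sum_{j=0}^n(-1)^j\frac{n!}{(n-j)!}(\partial^{n-j}g)\,\omega^{n-j}\eta^j,\qquad\nabla_\partial\widetilde g=(\partial^{n+1}g)\,\omega^n.
\end{equation}

\begin{proposition}\label{key}
Let $f_0,\dots,f_r\in S_\kappa(K)$. Then $\sum_iI_i(f_i)$ is the expansion of an element of $M^r(2-\kappa)[1/p]$ if and only if $\sum_i\Phi^i[f_i]=0$.
\end{proposition}

\begin{proof}
Put $\Xi=\sum_i\xi_{f_i}^{\phi_i}$. Over $K[[q,\Psi_1,\dots,\Psi_r]]$ consider
$$G_\infty=\sum_{i=0}^r\sum_{j=0}^n(-1)^j\frac{n!}{(n-j)!}f_i^{(-1-j)}(\phi^i(q))\,(p^i\omega+p\Psi_i\eta)^{n-j}\eta^j.$$
Since $\nabla(p^i\omega+p\Psi_i\eta)=\eta\,d\log\phi^i(q)$, the sum $\nabla G_\infty$ telescopes. By (\ref{tate}) we get $\nabla G_\infty=E(\Xi)$. Also $\pr G_\infty=\sum I_i(f_i)$ and $\nabla_\partial G_\infty=f_0\omega^n$. So $G_\infty$ is the lift (\ref{lift}) of $\sum I_i(f_i)$.

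Suppose $E(g)=\sum I_i(f_i)$ with $g$ global. Then $E(\widetilde g)=G_\infty$, so $\nabla\widetilde g=\Xi$ by the expansion principle. Lemma \ref{exact} gives $\sum\Phi^i[f_i]=0$.

Conversely, assume this relation. Take $G$ with $\nabla G=\Xi$ and put $g=\pr G$. The horizontal sections of $H_n$ over $K[[q,\Psi_1,\dots,\Psi_r]]$ are the constant multiples of $\eta^n$. Hence $E(g)=c+\sum I_i(f_i)$ with $c\in K$, and we must show that $c=0$.

The canonical Frobenius lift defines a retraction $\cO^r\to\cO$ over $X^{ord}$, which on expansions sets all $\Psi_i$ equal to $0$. So
$$g_0=c+\sum_iV^if_i^{(1-\kappa)}$$
is a $p$-adic modular function of weight $z^{-n}$. The span of the series $V^ih^{(1-\kappa)}$, for $h\in S_\kappa(K)$ and $i\leq r+1$, is stable under $U$. The non-zero eigenvalues of $U$ on it have the form $p^{1-\kappa}\alpha$, where $\alpha$ is a root of the Hecke polynomial at $p$ of a cuspidal eigenform. By Deligne's theorem $|\alpha|=p^{(\kappa-1)/2}$, so $1$ is not an eigenvalue. Let $\chi$ be the characteristic polynomial of $U$ on this span. Then $\chi(U)g_0=\chi(1)c$ is a constant of non-trivial weight, and $\chi(1)\ne0$. Thus $c=0$.
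\end{proof}

\subsection{Proof of Theorem \ref{main}}
By (\ref{ES}) and Proposition \ref{key}, the form $f^\sharp$ exists in $M^2(2-\kappa)[1/p]$. It is unique by the expansion principle.

Regard $I_i(f)$ as a function of $\lambda=p\Psi_i$, using $\phi^i(q)=q^{p^i}e^\lambda$. Its value at $\lambda=0$ is $V^if^{(1-\kappa)}$, and its derivative is $\frac{(-\lambda)^n}{n!}f(q^{p^i}e^\lambda)$. Integrating term by term,
$$I_i(f)=V^if^{(1-\kappa)}+p^{\kappa-1}\sum_{j\geq0}c_j\Psi_i^{\kappa-1+j}\,V^i\theta^jf.$$
Together with (\ref{deplete}) this gives
\begin{equation}\label{formula}
E(f^\sharp)=p^\nu\theta^{1-\kappa}f^{[p]}+\sum_{j\geq0}p^\nu c_j\left(\Psi_2^{\kappa-1+j}V^2\theta^j\langle p\rangle f-\Psi^{\kappa-1+j}V\theta^jT_pf\right).
\end{equation}
Here $c_j\to0$ and $\nu\geq-v_p(c_0)\geq0$. So (\ref{formula}) is integral, and 1) follows from the expansion principle.

Modulo $p$, the series (\ref{formula}) depends only on $\of$. It lies in $k[[q]][\Psi]$ because $\Psi_2\equiv\Psi^p$, so $\of^\sharp$ has order $1$. Let $j$ be the largest index with $v_p(c_j)=-\nu$. The coefficient of $\Psi^{p(\kappa-1+j)}$ in $E(\of^\sharp)$ is a non-zero multiple of $V^2\theta^j\langle p\rangle\of$. It is non-zero if $\theta\of\neq0$, because $\theta$ commutes with the diamond operators and $\theta^p=\theta$. This proves 2).

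For 3), let $Z\subset Y$ be a chart. There is a natural map $\cO(J^2_\pi(Z))\to B^2$ compatible with $\phi$ \cite{over}. It is injective, since both rings embed in $K[[t,\phi(t),\phi^2(t)]]$ for a parameter $t$ at an $R_p$-point. By (\ref{localG}) it suffices to show that each integral there comes from $\cO(J^2_\pi(Z))[1/p]$. Writing $\xi=\mu\,dx$ and using the additive form of Taylor's formula, the integral is
$$\sum_{j\geq1}\frac{(\phi^i(x)-x^{p^i})^j}{j!}\,(\nabla_{d/dx}^{j-1}\mu)^{\varphi_\alpha^i}.$$
Now $\phi^i(x)-x^{p^i}$ is divisible by $\pi$ in $\cO(J^2_\pi(Z))$. Moreover $\|\nabla^j_{d/dx}\mu/j!\|\,\varepsilon^j\to0$ for every $\varepsilon<1$, because the horizontal sections of an $F$-crystal converge on the generic open unit disc \cite[3.1]{Dwork}. So the series converges in $\cO(J^2_\pi(Z))[1/p]\otimes H_n$. \qed

\medskip

Suppose now that $\kappa\leq p$. Then $c_0$ is a unit. For $j\geq1$ we have $v_p(j!)\leq(j-1)/4$ and $v_p(\kappa-1+j)\leq\log_p(pj)\leq1+(j-1)/2$, so $v_p(c_j)\geq(j-1)/4$. Thus $\nu=0$ and $c_j\equiv0$ for $j\geq2$, while $c_1$ is a unit only if $\kappa=p$. In that case the terms with $j=1$ involve only powers of $\Psi^p$. Hence, if $T_p\of=a_p\of$,
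\begin{equation}\label{modp}
E(\of^\sharp)\in\theta^{1-\kappa}\of^{[p]}+a_p\frac{(-\Psi)^{\kappa-1}}{(\kappa-1)!}V\of+k[[q^p]][\Psi^p].
\end{equation}

\section{Link with companion forms}

\subsection{Proof of Theorem \ref{optimal}, 1)}
For $i\geq1$ the series $I_i(f)$ is a polynomial of degree $n$ in $\Psi_i$ whose coefficients are killed by $\partial$. So $\partial^{n+1}I_i(f)=0$, and $p^{-\nu}f^\sharp$ is a $\delta$-Eichler integral of order $2$. There is none of order $0$, because $H^0(X,L^{-n})=0$.

We claim that there is one of order $1$ if and only if the line $K[f]$ is stable under $\Phi$. If $\Phi[f]=\beta[f]$, Proposition \ref{key} provides one, with expansion $I_0(f)-\beta^{-1}I_1(f)$.

Conversely, let $g$ be one of order $1$. By (\ref{lift}), on each chart
$$\nabla\widetilde g=\xi_f+\Gamma\,d\log\phi_1(x),\qquad\Gamma\in B^1[1/p]\otimes H_n.$$
Integrability of $\nabla$ gives $\nabla_{\partial_x}\Gamma=0$. Let $(e_j)$ be a basis of $H_n$ on the chart. The $e_j^{\phi_1}$ form a basis of $B^1[1/p]\otimes H_n$ and are killed by $\nabla_{\partial_x}$. By Lemma \ref{kernel} the coordinates of $\Gamma$ in this basis lie in $\phi_1(B)[1/p]$. Thus $\nabla\widetilde g=\xi_f+\xi^{\phi_1}$ for a unique section $\xi$ of $H_n\otimes\Omega$ on the chart. By uniqueness these sections glue. Lemma \ref{exact} now shows that $[f]=\Phi[h]$ for some modular form $h$ of weight $\kappa$ and level $N$. The operators $T_l$, $l\nmid Np$, act on $Q$ and commute with the bijection $V$. So $T_lh=a_lh$ for all these $l$, and $h\in Kf$ by multiplicity one. This proves the claim.

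The part of $\bH$ cut out by $f$ is a plane, with filtration jumps $0$ and $\kappa-1$ and filtration line $K[f]$. Up to duality and a twist by a character, it is the filtered $\Phi$-module of the restriction to $G_{\bQ_p}$ of the representation of $f$ \cite{Scholl2,FJ}. If this restriction is a sum of two characters, then $K[f]$ is one of the two summands, so it is stable. Conversely, let $\Phi[f]=\beta[f]$. Weak admissibility gives $v_p(\beta)\geq\kappa-1=v_p(\det\Phi)$. So there is a second eigenline, and weak admissibility forces its slope to be $0$ and $v_p(\beta)$ to be $\kappa-1$. Both lines are then admissible, and the representation splits.

Finally, if $K[f]$ is not stable then $\Phi[f]$ and $\Phi^2[f]$ are linearly independent. The uniqueness assertion follows from Proposition \ref{key}. \qed

\subsection{The form $f^1$ mod $p$}
We need Buium's form $f^1$ \cite{difmod}, which is unrelated to our $f$. Its reduction was studied in \cite{Hurl}; we include a proof of the properties used.

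\begin{lemma}\label{fone}
There is a global form $f^1$ over $k$, of order $1$ and weight $-1-p$, with expansion $\Psi$. On a chart $f^1=\alpha y+\beta$, where $\alpha$ is a unit multiple of $A$ and $\beta$ does not vanish at any supersingular point.
\end{lemma}

\begin{proof}
By (\ref{tate}) the composite $\phi_1^*L\to\cO^1\otimes H\to\cO^1\otimes L^{-1}$ has expansion $p\Psi$, for the appropriate sign in $H/L\simeq L^{-1}$. Divide it by $p$ and reduce, noting that $\phi_1^*L$ reduces to $L^p$. This defines $f^1$. By (\ref{change}) it has degree $1$ in $y$, and $\alpha\,(dx/x)^p$ has weight $p-1$ and expansion $1$, so it equals $A$.

Write $f^1/A=\gamma e^{-2p}$ with $e$ a basis of $L$. Then $(\partial_x\gamma)\,e^{-2p}dx/x$ has weight $2-2p$ and expansion $\partial\Psi=-1$, so it equals $-A^{-2}$. Hence $\gamma$ has a pole along each supersingular fiber, which is the assertion about $\beta$.
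\end{proof}

\subsection{Proof of Theorem \ref{optimal}, 2)}
Now $1\leq n\leq p-2$ and $\of=\of^{[p]}+a_pV\of$. View $V\of$ as a modular form of weight $p\kappa$ and set
$$t=a_p\,\frac{(-f^1)^{n+1}}{(n+1)!}\cdot\frac{V\of}{A}.$$
This is a rational form of weight $-n$. Its poles are at most simple and lie on the supersingular fibers.

Let $h$ be any rational section of $L^{-n}$ on $\overline X$, regular on the ordinary locus, with $\theta^\kappa h=\theta\of$. Then $h^{[p]}=\theta^{1-\kappa}\of^{[p]}$. By (\ref{modp}) and Lemma \ref{pth},
\begin{equation}\label{AS}
h+t=\of^\sharp+A^nu^p
\end{equation}
for a rational form $u$ of weight $-n$, regular off the supersingular fibers. Note that $\partial^{n+1}E(\of^\sharp)=\of$, and that $\partial$ kills $p$-th powers.

\medskip

\emph{Step 1. A companion gives degree at most $\kappa-1$.}
Take for $h$ the companion divided by $A$. Then (\ref{AS}) gives $n+p\ord_Pu\geq-1$ at each supersingular $P$. Since $n+1<p$, the form $u$ is regular. Hence $h+t$ is a $\delta$-Eichler integral, of degree at most $n+1$.

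\medskip

\emph{Step 2. Degree at most $p$ is always attained.}
The operator $\theta$ raises the weight of modular forms over $k$ by $p+1$ \cite{Ktheta}. So we may take $h=\theta^{p-\kappa}\of/A^{p-n}$, which has weight $-n$. Multiplying (\ref{AS}) by $A^{p-n}$ gives
$$(Au)^p=\theta^{p-\kappa}\of+A^{p-n}(t-\of^\sharp).$$
Since $p-n\geq2$, the form $Au$ is regular and is constant along each supersingular fiber. By Lemma \ref{fone}, $f^1$ is constant and non-zero along each such fiber. Moreover $H^1(\overline X,L^{p+1-n})=0$ because $p+1-n\geq3$. So a section of $L^{2p-n}$ on $\overline X$ can be given arbitrary values at the supersingular points. Choose such a section $v$ with $vf^1=Au$ on the supersingular fibers. Then $u-vf^1/A$ is regular, and
$$\of^\sharp+A^n(u-vf^1/A)^p=h+t-A^{n-p}(vf^1)^p$$
is a $\delta$-Eichler integral of degree at most $p$.

\medskip

\emph{Step 3. Degree less than $p$ gives a companion, and the degree is then $\kappa-1$.}
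Let $g$ be a $\delta$-Eichler integral of degree less than $p$, and write $E(g)=\sum q^m\gamma_m(\Psi)$. Then $(m-d/d\Psi)^{n+1}\gamma_m=a_m$. If $p\nmid m$ this operator is bijective on polynomials, so $\gamma_m=a_m/m^{n+1}$. If $p\mid m$ then, since $\deg\gamma_m<p$, the polynomial $\gamma_m-a_m(-\Psi)^{n+1}/(n+1)!$ has degree at most $n$. As $f^1$ is a fiber coordinate over the ordinary locus, we obtain
$$g=g_0+\sum_{i=1}^ng_i\,(f^1)^i+t.$$
Here $g_i$ is a section of $L^{i(p+1)-n}$ on the ordinary locus of $\overline X$, we have $\theta^{n+1}g_0=\of^{[p]}$, and $E(g_i)\in k[[q^p]]$ for $i\geq1$.

We show by descending induction that $g_n,\dots,g_1$ are regular at each supersingular $P$. Consider the coefficient of $y^i$ in $g$, for $1\leq i\leq n$. The terms $g_j(f^1)^j$ with $j>i$ contribute regular sections by induction. So does $t$, whose contribution is a regular multiple of $\alpha^i/A$. Hence $g_i\alpha^i$ is regular, and $\ord_Pg_i\geq-i>n-i-p$. If $g_i\ne0$ then $\ord_Pg_i\equiv n-i$ mod $p$ by Lemma \ref{pth}. Therefore $\ord_Pg_i\geq n-i\geq0$.

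It follows that $g_0+t$ is regular. So $Ag_0$ is a modular form of weight $p+1-\kappa$, and it is a companion of $\of$. If $a_p$ were $0$, then $g_0$ would lie in $H^0(\overline X,L^{-n})=0$, contradicting $a_1=1$. So $t\neq0$, and $g$ has degree $n+1$. The three steps prove the assertion. \qed

\begin{remark}
The bound $\kappa\leq p$ in Theorem \ref{optimal}, 2) is necessary. If $\kappa>p$ and $a_p\neq0$, the equation $(-d/d\Psi)^{\kappa-1}\gamma_p=a_p$ has no solution in $k[\Psi]$.
\end{remark}

\section{Differential modular forms attached to Serre lifts}

We use the notation of Theorem \ref{serre}; in this section $\phi$ is semilinear. Since $\epsilon_p\neq1$, the algebraic integer $a_p$ times its complex conjugate equals $p$.

\subsection{Functions on the Igusa tower}
Let $\bW^r$ be the completed tensor product of $\bW$ and $\cO(J^r_\pi(X^{ord}))$ over $\cO(X^{ord}_R)$. Locally it is a ring of restricted power series in $\delta_\pi x,\dots,\delta_\pi^rx$ over $\bW$. Hence its expansion map is injective, and its part of weight $z^w$ is the module of $\delta_\pi$-modular forms of order $r$ and weight $w$ on $X^{ord}$. Consequently $\cE^{-m}s$ is the expansion of a form of order $r$ and weight $-m$ if and only if $s$ lies in $\bW^r[1/p]$ and has weight $\Theta^{-m}$.

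The first layer $\cX_!$ of the tower is \'etale over $X^{ord}$. So the invariants of $1+p\bZ_p$ in $\bW^r$ form the ring $\cO(J^r_\pi(\cX_!))$ used in \cite{over,new}. On these rings $\phi$ commutes with the diamond operators.

Put $F_{\sigma,i}=F_\sigma(\phi^i(q))$. These series form a $K$-basis of $\cS$, because the $f^\sigma$ are linearly independent and the $\phi^i(q)$ are independent variables. We have $\phi F_{\sigma,i}=F_{\phi\sigma,i+1}$.

\begin{lemma}\label{orderone}
The series $F_{\sigma,i}-p^{-1}\sigma(a_p)F_{\sigma,i+1}$ lies in $\bW^{i+1}[1/p]$ and has weight $\Theta^{-m(\sigma)}$.
\end{lemma}

\begin{proof}
Applying powers of $\phi$, and noting that $m(\phi\sigma)=m(\sigma)$, we may assume $i=0$. Since $Uf^\sigma=\sigma(a_p)f^\sigma$, the series equals
$$\theta^{-1}(f^\sigma)^{[p]}-p^{-1}\sigma(a_p)\left(F_\sigma(\phi(q))-F_\sigma(q^p)\right).$$
The first term lies in $\bW$ and has weight $\Theta^{-m(\sigma)}$ by \S\ref{katz}. For the second, note that $f^\sigma dq/q$ is a regular differential on $\cX_!$, with $p$ inverted, on which the diamond operators act by $\Theta^{-m(\sigma)}$. Write it locally as $b\,dx$, with $x$ an \'etale coordinate over $\bZ_p$, and consider
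$$\sum_{j\geq1}\frac{(\phi(x)-Vx)^j}{j}\,V\!\left(\frac1{(j-1)!}\frac{d^{j-1}b}{dx^{j-1}}\right).$$
The divided derivatives of $b$ are bounded, $\phi(x)-Vx$ is divisible by $\pi$, and $\pi^j/j\to0$. So the sum converges. Being the formal integral of the differential from $V$ to $\phi$, it is independent of $x$ and compatible with the diamond operators. It therefore defines an element of $\cO(J^1_\pi(\cX_!))[1/p]$ of weight $\Theta^{-m(\sigma)}$. Taking $x=q$ shows that its expansion is $F_\sigma(\phi(q))-F_\sigma(q^p)$.
\end{proof}

\begin{proposition}\label{basis}
The series $\phi^is_\sigma$, for all $i\geq0$ and all $\sigma$, form a $K$-basis of $\cS\cap\bigcup_r\bW^r[1/p]$. The weight of $\phi^is_\sigma$ is $\Theta^{-m(\sigma)}$.
\end{proposition}

\begin{proof}
Let $\sigma$ be exceptional and $z\in\bZ_p^\times$. Then $z\cdot F_\sigma-\Theta(z)^{-m(\sigma)}F_\sigma$ is killed by $\theta$, so it is constant. On the other hand $U$ multiplies it by $\sigma(a_p)/p\neq1$. So it vanishes, and $F_\sigma$ has weight $\Theta^{-m(\sigma)}$.

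The set of exceptional embeddings is stable under $\phi$, because the Igusa tower is defined over $\bZ_p$. So the family $(\phi^is_\sigma)$ consists of the $F_{\sigma,i}$ with $\sigma$ exceptional, and of the series of Lemma \ref{orderone} with $\sigma$ not exceptional. These are linearly independent, lie in the intersection, and have the stated weights. Their span contains the series of Lemma \ref{orderone} for all $\sigma$.

Let $s$ lie in the intersection. Since $a_p\neq0$, we may subtract series as in Lemma \ref{orderone} and assume that $s=\sum\lambda_\sigma F_\sigma$. The canonical Frobenius lift gives a retraction $\bW^r\to\bW$, which sets $\delta_\pi^iq=0$ for $i\geq1$. So $s\in\bW[1/p]$. Fix $\sigma$. By multiplicity one and the relation $T_l\theta=l\theta T_l$, there is a polynomial $T$ in the $T_l$ with $\theta(Ts)=\lambda_\sigma f^\sigma$. Then $\lambda_\sigma F_\sigma$ differs from $Ts$ by a constant. Hence $\lambda_\sigma=0$ unless $\sigma$ is exceptional.
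\end{proof}

\begin{remark}\label{factor}
By the proposition, every element of $\cS\cap\bW^r[1/p]$ is fixed by $1+p\bZ_p$. So a non-zero series (\ref{shape}) is never itself the expansion of a form of non-zero integer weight on $X^{ord}$.
\end{remark}

\subsection{Proof of Theorem \ref{serre}}
Proposition \ref{basis} proves 2). Together with Lemma \ref{orderone} it also gives the forms in 1), whose exact orders are read off from their expansions. The characters $\sigma\circ\epsilon_p$ are all the Galois conjugates $\Theta^{c(\kappa-2)}$, $(c,p-1)=1$, of $\rho\circ\epsilon_p$. So the $m(\sigma)$ are all the conjugates of $\kappa$, and $m(\rho)=p+1-\kappa$.

If $\sigma$ is exceptional, the coefficients $(\sigma(a_p)/p)^j$ of $F_\sigma$ are bounded. Since $a_p$ divides $p$, we get $v_p(\sigma(a_p))=1$. Suppose this holds for $\sigma=\rho$. Then the complex conjugate of $f$, which is a twist of $f$, is ordinary with respect to $\rho$. So the representation of $f^\rho$ is reducible on $G_{\bQ_p}$ \cite{Wiles}. But $a_p(\of)=0$ and $2\leq\kappa\leq p$, so by Fontaine's theorem \cite[Theorem 2.6]{Edix} the representation of $\of$ is irreducible on $G_{\bQ_p}$. This contradiction completes the proof of 1).

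For 3), let $g$ have weight $-m$ and expansion $\cE^{-m}s$, where $s=\sum_ih_i^{(-1)}(\phi^i(q))$ and the $h_i$ lie in the span of the $f^\sigma$. Suppose that $g$ extends to $Y$ as a form of order $r$. If $h_i=0$ for all $i\geq1$, then $g$ does not involve the jet variables. It is then a section of $L^{-m}$ on $X_K$, so $g=0$.

Assume instead that $h_i\neq0$ for some $i\geq1$. Near a supersingular point choose a basis $e$ of $L$, and write $E_{p-1}=xe^{p-1}$ and $g=\gamma e^{-m}$. Since $A$ has simple zeros, $x$ is an \'etale coordinate there. Let $D_0,\dots,D_r$ be the derivations dual to $dx,d\phi(x),\dots,d\phi^r(x)$. Over $\cX_!$ we have $s=x^{m/(p-1)}\gamma$. The shape of $s$ shows that $D_is\neq0$ and $D_0D_is=0$. So $\gamma_i=D_i\gamma$ is non-zero and
$$xD_0\gamma_i=-\frac m{p-1}\,\gamma_i.$$
Expand $\gamma_i$ at the supersingular point, in the ring
$$K[[x,\delta_\pi x,\dots,\delta_\pi^rx]]=K[[x,\phi(x),\dots,\phi^r(x)]].$$
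There $xD_0$ multiplies each monomial in $x,\phi(x),\dots,\phi^r(x)$ by a non-negative integer. Hence $\gamma_i=0$, a contradiction. \qed

\end{document}
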